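\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\widehat{\mathcal A}}
\newcommand{\Pl}{\widehat{\mathcal P}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title[The affine partic algebra]{A normal form for the affine partic algebra\\ and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\A_N$ be the algebra of operators by which the affine local plactic algebra acts on bosonic particle configurations on a circle with $N\ge 3$ sites. We determine which operators are monomials and put each monomial in normal form. From this we obtain a minimal presentation of $\A_N$, hence the kernel of the action, which solves a problem left open by Meinel. The kernel is not finitely generated. We also compute the centre of $\A_N$ and construct two embeddings of $\A_N$ into $\A_{N+1}$.
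\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a nonzero commutative ring and let $N\ge 3$. Indices are read modulo $N$. The \emph{affine local plactic algebra} $\Pl_N$ is the $R$-algebra with generators $a_0,\dots,a_{N-1}$ and relations
\begin{align}
&a_ia_j=a_ja_i \qquad (j\ne i,\ i\pm1), \label{R1}\\
&a_ia_{i+1}a_i=a_i^2a_{i+1},\qquad a_{i+1}a_ia_{i+1}=a_ia_{i+1}^2. \label{R2}
\end{align}
Relations \eqref{R2} say that $a_ia_{i+1}$ commutes with $a_i$ and with $a_{i+1}$. A \emph{configuration} is a vector $x\in\N^N$, thought of as $x_i$ particles on site $i$ of a circle. Let $e_0,\dots,e_{N-1}$ be the unit vectors, let $q$ be an indeterminate, and let $V$ be the free $R[q]$-module with a basis $(v_x)$ indexed by configurations. Then $\Pl_N$ acts on $V$ by
$$
v_x\,a_i=\begin{cases} q^{\delta_{i,0}}\,v_{x-e_i+e_{i+1}} & \text{if } x_i>0,\\ 0&\text{if } x_i=0.\end{cases}
$$
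Our operators act on the right, so our words are those of \cite{KS,M} read backwards. We denote by $\A_N$ the quotient of $\Pl_N$ by the kernel of this action, and call it the \emph{affine partic algebra}.

The local plactic algebra appears in the work of Fomin and Greene \cite{FG}. Its affine version and the action above are due to Korff and Stroppel \cite{KS}, who construct the fusion rings of $\widehat{\mathfrak{sl}}_N$ from Schur polynomials in the operators $a_i$. For fermions the corresponding operators generate the affine nil-Temperley-Lieb algebra, which Postnikov used in quantum Schubert calculus \cite{P}. That algebra is finitely presented, and Benkart and Meinel \cite{BM} gave a normal form for its monomials and found its centre.

For bosons on a segment, Meinel \cite{M} proved that the kernel of the action is generated by one relation of degree four for each inner generator. She named the quotient the partic algebra, and gave its normal form and its centre. On the circle she observed that these relations no longer suffice, and found further relations, of unbounded degree, which involve all the generators. She left open the determination of the kernel and of a normal form; see the discussion of the affine case in \cite{Mthesis,M}.

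We solve this problem for every $N\ge3$. The first half of the work is a classification. As in \cite{BM,M}, we record a monomial by the smallest configuration that it does not kill, together with the number of occurrences of each letter. Theorem~\ref{NF} says which pairs occur and gives a normal word for each of them. Along the way we show that two words with the same action are joined by transpositions of neighbouring letters, none of which changes the action.

The second half consists of applications. The main one is Theorem~\ref{presentation}, a list of defining relations for $\A_N$ from which no relation can be removed. Relations winding around the circle were known to Meinel; the point here is that the list is complete and minimal. It is infinite, so $\A_N$ is not finitely presented, unlike its fermionic and its non-affine counterparts. Our normal form concerns $\A_N$: we do not give one for $\Pl_N$ itself.

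Section~\ref{S2} contains the classification and the normal form. Section~\ref{S3} determines the kernel. In Section~\ref{S4} we find a basis of the centre (Theorem~\ref{centre}), and in Section~\ref{S5} we show that the algebras $\A_N$ form a tower of injections in two ways (Theorem~\ref{tower}).

\section{A normal form for affine partic monomials}\label{S2}

Inequalities and maxima in $\Z^N$ are taken coordinatewise. We put $|y|=\sum_i y_i$ and $\one=(1,\dots,1)$, and we define $dy\in\Z^N$ by
$$(dy)_i=y_i-y_{i-1}.$$
A \emph{word} is a word in the letters $a_i$. Its prefixes and suffixes include the empty word $1$ and the word itself.

\begin{definition}
The \emph{content} of a word $w$ is the vector $m(w)$ whose $i$-th coordinate counts the letters $a_i$ in $w$. The \emph{input} and the \emph{output} of $w$ are
$$k(w)=\max\{dm(u)\mid u \text{ a prefix of } w\},\qquad l(w)=k(w)-dm(w).$$
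The \emph{type} of $w$ is the pair $(k(w),m(w))$.
\end{definition}

It follows from the definition that
\begin{align}
l(w)&=\max\{-dm(s)\mid s\text{ a suffix of }w\},\label{suffix}\\
k(uv)&=\max\big(k(u),\,dm(u)+k(v)\big).\label{product}
\end{align}
In particular, having the same type is a congruence on words. Note also that $k(w)_i$ and $l(w)_i$ depend only on the subword of $w$ formed by the letters $a_{i-1}$ and $a_i$.

\begin{lemma}\label{independent}
Words of the same type are equal in $\A_N$. Words of pairwise distinct types are linearly independent in $\A_N$.
\end{lemma}

\begin{proof}
A prefix $u$ leads from the configuration $x$ to $x-dm(u)$, as long as no coordinate becomes negative. So for $w$ of type $(k,m)$ we have
\begin{equation}\label{action}
v_x\,w=q^{m_0}v_{x-dm}\ \text{ if } x\ge k,\qquad v_x\,w=0\ \text{ otherwise}.
\end{equation}
This gives the first claim. Given a nontrivial linear combination of words of distinct types, choose $k$ minimal among the inputs of the words with nonzero coefficient, and apply the combination to $v_k$. Only words of input $k$ contribute. They give distinct elements $q^{m_0}v_{k-dm}$ of an $R$-basis of $V$, because $m$ is determined by $m_0$ and $dm$. The result is therefore nonzero.
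\end{proof}

The type $(k,m)$ of a nonempty word satisfies
\begin{equation}\label{necessary}
k\ne0,\qquad 0\le k\le m,\qquad dm\le k .
\end{equation}
Until Proposition~\ref{connected} we fix a pair $(k,m)$ satisfying \eqref{necessary}, and we set
$$D=\{y\in\Z^N\mid 0\le y\le m,\ dy\le k\},\qquad D_i=\{y\in D\mid (dy)_i=k_i\}.$$
The set $D$ is closed under maxima and contains every $y$ with $0\le y\le k$. A point $y\in D$ stands for the configuration $k-dy$, and $y\in D_i$ means that site $i$ is empty. A \emph{path} is a sequence of points of $D$ whose steps are unit vectors; we read a step $e_i$ as the letter $a_i$. The words of type $(k,m)$ are exactly the paths from $0$ to $m$ which meet every $D_i$.

The next lemma is the usual diamond argument for firing sequences, as in \cite{BLS}.

\begin{lemma}\label{paths}
Let $y\le z$ be points of $D$. There is a path from $y$ to $z$. Any two such paths are joined by a sequence of paths, each obtained from the previous one by transposing two consecutive steps.
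\end{lemma}

\begin{proof}
We use induction on $|z-y|$ and assume $y\ne z$. Let $S=\{i\mid y_i<z_i\}$. If $S$ is not the set of all indices, choose $i\in S$ with $i-1\notin S$; then $(dy)_i<(dz)_i\le k_i$. Otherwise choose any $i$ with $(dy)_i<k_i$, which exists since $|dy|=0<|k|$. In both cases $y+e_i\in D$ and $y+e_i\le z$, so a path exists.

Two paths with the same first step are joined by induction. If the first steps are $e_i\ne e_j$, then $y+e_i+e_j=\max(y+e_i,y+e_j)$ lies in $D$ and below $z$. Let $p$ be a path from this point to $z$. The given paths are joined to $a_ia_jp$ and to $a_ja_ip$ respectively.
\end{proof}

\begin{definition}
An \emph{exchange} is a transposition of two neighbouring letters of a word which does not change its type. A \emph{marking} is a family $z=(z^0,\dots,z^{N-1})$ of pairwise comparable points with $z^i\in D_i$. The points $z^i$ are its \emph{marks}.
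\end{definition}

Every word of type $(k,m)$ passes through some marking. Conversely, let $z$ be a marking. Apply Lemma~\ref{paths} between consecutive points of the chain formed by $0$, the marks and $m$. We see that there are paths from $0$ to $m$ through all the marks, that they have type $(k,m)$, and that they are joined by exchanges. We write $[z]$ for their class modulo exchanges.

\begin{lemma}\label{moves}
Two markings $z$ and $y$ satisfy $[z]=[y]$ in each of the following cases:
\begin{enumerate}
\item[(a)] their marks together form a chain;
\item[(b)] $z^i\le y^i$ for all $i$, and there is an enumeration $i_1,\dots,i_N$ of the indices along which both markings are weakly increasing.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) one path passes through both markings. In case (b), replace the marks $y^{i_1},y^{i_2},\dots$ by $z^{i_1},z^{i_2},\dots$ one at a time. Each replacement falls under (a), since
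$z^{i_1}\le\dots\le z^{i_t}\le y^{i_t}\le\dots\le y^{i_N}$.
\end{proof}

\begin{definition}
An index $j$ is \emph{admissible} for $(k,m)$ if $k_j+k_{j+1}\le m_{j+1}$.
\end{definition}

Consider the word
$$\pi_j(k)=a_j^{k_j}\,a_{j-1}^{k_{j-1}}\cdots a_{j+2}^{k_{j+2}}\,a_{j+1}^{k_{j+1}+k_j},$$
in which the indices decrease once around the circle. When it is applied to $v_k$, each of its $N$ blocks empties the site on which it acts. Its content is $k+k_je_{j+1}$. So if $j$ is admissible, it is a path, and the ends of its blocks form a marking $s_j$:
$$s_j^{\,i}=k_je_j+k_{j-1}e_{j-1}+\dots+k_ie_i\quad(i\ne j+1),\qquad s_j^{\,j+1}=k+k_je_{j+1}.$$

\begin{lemma}\label{standard}
Let $z$ be a marking with $z^j\le z^i$ for all $i$. Then $j$ is admissible and $[z]=[s_j]$.
\end{lemma}

\begin{proof}
The points $s_j^{\,i}$ with $i\ne j+1$ lie in $D_i$ whether or not $j$ is admissible. We treat the indices $i=j,j-1,\dots,j+2$ in turn, changing $z$ within its class. After $i$ has been treated, the treated marks will be those of $s_j$, and all other marks will lie above $s_j^{\,i}$.

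Every point of $D_i$ lies above $k_ie_i$. So by Lemma~\ref{moves}(a) we may begin by replacing $z^j$ by $k_je_j=s_j^{\,j}$.

Suppose that $j,\dots,i+1$ have been treated and that $i\ne j+1$. Replace every untreated mark $z^h$ by $\max(z^h,k_ie_i)$. This does not move $z^i$. For the other untreated $h$ it changes at most the $i$-th coordinate, which does not occur in the equation of $D_h$, since $h\ne i,i+1$. So we get a marking, and it has the same class by Lemma~\ref{moves}(b). Its untreated marks lie above $\max(s_j^{\,i+1},k_ie_i)=s_j^{\,i}$. By Lemma~\ref{moves}(a) we may now replace $z^i$ by $s_j^{\,i}$.

At the end $z^{j+1}\ge s_j^{\,j+2}$, so the $j$-th coordinate of $z^{j+1}$ is at least $k_j$. As $z^{j+1}\in D_{j+1}$, its $(j+1)$-th coordinate is at least $k_j+k_{j+1}$. Hence $j$ is admissible and $z^{j+1}\ge s_j^{\,j+1}$. One more use of Lemma~\ref{moves}(a) gives $[z]=[s_j]$.
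\end{proof}

\begin{proposition}\label{connected}
A pair $(k,m)$ satisfying \eqref{necessary} is the type of a word if and only if it has an admissible index. Any two words of the same type are joined by exchanges.
\end{proposition}

\begin{proof}
The pair is a type if and only if it has a marking, so the first claim follows from Lemma~\ref{standard} and the existence of $s_j$. For the second it remains to show that $[s_j]=[s_h]$ for distinct admissible indices $j$ and $h$.

Suppose first that they are neighbours, say $h=j-1$. The point $y=s_j^{\,j+1}+k_{j-1}e_j$ has $y_{j-1}=k_{j-1}$, because $N\ge3$, and $y_j=k_j+k_{j-1}\le m_j$. So $y\in D_j$, and $y$ lies above all marks of $s_j$. Replacing $s_j^{\,j}$ by $y$ gives a marking of the same class in which the mark of index $j-1$ is least. By Lemma~\ref{standard} this class is $[s_{j-1}]$.

If $j$ and $h$ are not neighbours, apply to $v_k$ the word
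$$a_j^{k_j}a_h^{k_h}\;\big(a_{j-1}^{k_{j-1}}\cdots a_{h+2}^{k_{h+2}}\,a_{h+1}^{k_{h+1}+k_h}\big)\;\big(a_{h-1}^{k_{h-1}}\cdots a_{j+2}^{k_{j+2}}\,a_{j+1}^{k_{j+1}+k_j}\big),$$
where a bracket may consist of its last block alone. Each block empties its site, and the content is at most $m$. After the first two blocks the sites $j$ and $h$ are both empty. So there is a marking $z$ whose least mark is $z^j=z^h$, and Lemma~\ref{standard} gives $[s_j]=[z]=[s_h]$.
\end{proof}

We still have to choose one word of each type. We do so by continuing $\pi_j(k)$ with increasing indices. Given $j$ and a nonzero configuration $k$, put
$$b_2=k_j+k_{j+1},\qquad b_t=k_{j+t-1}\ \ (3\le t\le N),\qquad b_t=0\ \ (t>N).$$
Here $t$ is an integer, not a residue. A \emph{sweep} for $(j,k)$ is a sequence $c=(c_t)_{t\ge2}$ of nonnegative integers, almost all zero, such that, with $c_1=0$,
\begin{equation}\label{sweep}
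c_t\le c_{t-1}+b_t,\qquad\text{and}\qquad c_{t+N}=0\ \text{ whenever }\ c_t<c_{t-1}+b_t .
\end{equation}
We set
$$w(j,k,c)=\pi_j(k)\;a_{j+2}^{c_2}\,a_{j+3}^{c_3}\,a_{j+4}^{c_4}\cdots .$$

\begin{lemma}\label{sweeps}
For every sweep $c$, the word $w(j,k,c)$ has input $k$. If $(k,m)$ satisfies \eqref{necessary} and $j$ is admissible, exactly one of these words has content $m$.
\end{lemma}

\begin{proof}
After $\pi_j(k)$ has been applied to $v_k$, site $j+t$ holds $b_t$ particles for $2\le t\le N+1$. For any sequence $c$, put $\varepsilon_t=c_{t-1}+b_t-c_t$. The number of particles left on site $j+t$ after the block $a_{j+t}^{c_t}$ is then $\varepsilon_t+\varepsilon_{t-N}+\varepsilon_{t-2N}+\cdots$, summed over subscripts at least $2$. For a sweep these numbers are nonnegative, so the word does not kill $v_k$. Its input is $k$, since $\pi_j(k)$ empties each site.

Call $c$ greedy if $w(j,k,c)$ does not kill $v_k$ and each block $a_{j+t}^{c_t}$ either leaves its site empty or is followed by no further letter $a_{j+t}$. There is exactly one greedy sequence giving content $m$. Indeed, $c_t$ has to be the smaller of the number of particles on the site and the number of letters $a_{j+t}$ still to be used. By Lemma~\ref{paths} this rule makes progress in every round of $N$ blocks until $m$ is reached.

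It remains to see that the sweeps are the greedy sequences. If a sweep leaves a site nonempty at step $t$, then $\varepsilon_{t'}>0$ for some $t'\le t$. So $c_{t'+N}=0$, and all later terms vanish too, because $b_s=0$ for $s>N$. Hence a sweep is greedy. Conversely, let $c$ be greedy. If site $j+t$ was left nonempty at step $t-N$, then $c_t=0$. If not, $\varepsilon_t$ is the number of particles left at step $t$. In both cases $\varepsilon_t\ge0$. Finally, if $\varepsilon_t>0$ the site is left nonempty, so $c_{t+N}=0$.
\end{proof}

Taking for $j$ the least admissible index, we get from Lemma~\ref{independent}, Proposition~\ref{connected} and Lemma~\ref{sweeps} the normal form.

\begin{theorem}\label{NF}
The types of the nonempty words are the pairs $(k,m)$ such that
$$k\ne0,\qquad \max(0,\,m_i-m_{i-1})\le k_i\le m_i\ \text{ for all } i,\qquad k_j+k_{j+1}\le m_{j+1}\ \text{ for some } j.$$
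Every nonempty word is equal in $\A_N$ to exactly one word
$$a_j^{k_j}\,a_{j-1}^{k_{j-1}}\cdots a_{j+2}^{k_{j+2}}\,a_{j+1}^{k_{j+1}+k_j}\;\;a_{j+2}^{c_2}\,a_{j+3}^{c_3}\,a_{j+4}^{c_4}\cdots$$
in which $0\le j\le N-1$, the configuration $k$ is nonzero, $c$ is a sweep for $(j,k)$, and the content $m$ satisfies $m_{i+1}<k_i+k_{i+1}$ for $0\le i<j$. These words, together with $1$, form an $R$-basis of $\A_N$.
\end{theorem}

\begin{example}
Let $N=3$. For $m=(2,2,2)$ the inputs are the vectors in $\{0,1,2\}^3$ other than $(0,0,0)$, $(2,2,2)$ and the three permutations of $(1,2,2)$. So the $90$ words of this content give $22$ basis elements. For $k=(1,1,1)$ and $m=(7,6,6)$ the normal word is
$$a_0a_2a_1^2\;\cdot\;a_2^2\,a_0^3\,a_1^3\,a_2^3\,a_0^3\,a_1 .$$
\end{example}

Three comments may be useful. In a long normal word the sweep gathers all $|k|$ particles during its first turn, carries them around by a power of $a_{j+1}^{|k|}a_{j+2}^{|k|}\cdots a_j^{|k|}$, and drops them during its last turn.

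Next, the number of types of length at most $L$ has order $L^{2N}$. The upper bound is clear, and every pair with $t\le k_i\le 2t$ and $4t\le m_i\le5t$ for all $i$, where $t\ge1$, is a type. Over a field, $\A_N$ therefore has Gelfand-Kirillov dimension $2N$.

Lastly, if we set $q=1$, a word acts only through its input and output. Any two nonzero configurations $k,l$ with $|k|=|l|$ occur as input and output: solve $dm=k-l$ and add to $m$ a large multiple of $\one$. By the proof of Lemma~\ref{independent}, the algebra of operators at $q=1$ has a basis indexed by all pairs $(k,l)$ with $|k|=|l|$.

\section{The kernel of the particle representation}\label{S3}

Let $U_i$ be the set of words
$$a_{i-2}^{r_1}\,a_{i-3}^{r_2}\cdots a_{i+2}^{r_{N-3}}\qquad\text{with } r_1,\dots,r_{N-3}\ge1 .$$
For $N=3$ this means $U_i=\{1\}$. By \eqref{R1} these words commute with $a_i$. We consider, for all $i$, the relations
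\begin{align}
a_i\,a_{i-1}\,u\,a_{i+1}\,a_i&=a_{i-1}\,u\,a_i^2\,a_{i+1} &&(u\in U_i\cup\{1\}),\label{R3}\\
a_i^r\,a_{i-1}^s\,u\,a_{i+1}^r\,a_i&=a_i^r\,a_{i-1}^s\,u\,a_i\,a_{i+1}^r &&(u\in U_i,\ r\ge1,\ s\ge2),\label{R4}\\
a_i\,a_{i-1}^r\,u\,a_{i+1}^s\,a_i^r&=a_{i-1}^r\,a_i\,u\,a_{i+1}^s\,a_i^r &&(u\in U_i,\ r\ge1,\ s\ge2).\label{R5}
\end{align}
For $u=1$, relation \eqref{R3} is a form of the partic relation of \cite{M}. We write $\equiv$ for the congruence on words generated by \eqref{R1}, \eqref{R2} and \eqref{R3}--\eqref{R5}.

Let $w^*$ be the word obtained by reversing $w$ and replacing each $a_i$ by $a_{-i}$. By \eqref{suffix} we have $k(w^*)_i=l(w)_{1-i}$, so $*$ preserves equality of types. It also preserves $\equiv$: it interchanges the two relations \eqref{R2}, interchanges \eqref{R4} and \eqref{R5}, and preserves \eqref{R3} modulo \eqref{R1}. The rotation $a_i\mapsto a_{i+1}$ preserves both congruences as well.

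\begin{lemma}\label{exchange}
The words $v\,a_{i+1}a_i\,v'$ and $v\,a_ia_{i+1}\,v'$ have the same type if and only if $l(v)_{i+1}\ge1$ or $k(v')_{i+1}\ge1$.
\end{lemma}

\begin{proof}
By \eqref{product},
$$k(vwv')=dm(v)+\max\big(l(v),\ k(w),\ dm(w)+k(v')\big).$$
The words $w=a_{i+1}a_i$ and $w=a_ia_{i+1}$ have the same content, with $dm(w)_{i+1}=0$. Their inputs are $e_i+e_{i+1}$ and $e_i$.
\end{proof}

\begin{lemma}\label{valid}
Congruent words have the same type.
\end{lemma}

\begin{proof}
Both sides of \eqref{R1} have input $e_i+e_j$. The first relation \eqref{R2} is Lemma~\ref{exchange} with $v=a_i$, and the second follows by $*$. By the same lemma the left side of \eqref{R3} has the type of $a_ia_{i-1}ua_ia_{i+1}$, which \eqref{R1} and \eqref{R2} turn into the right side. In \eqref{R4} we move the last letter to the left one step at a time; this is allowed because $l(a_i^ra_{i-1}^sua_{i+1}^t)_{i+1}=r-t\ge1$ for $t<r$. Relation \eqref{R5} follows by $*$.
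\end{proof}

\begin{lemma}\label{derived}
Write $a=a_{i-1}$, $b=a_i$, $c=a_{i+1}$.
\begin{enumerate}
\item[(a)] For $r,s\ge1$ and $u\in U_i$ we have $b^ra^su\,c^rb\equiv b^ra^su\,b\,c^r$.
\item[(b)] For $N\ge4$ and $s\ge1$ we have $b\,a^s\,cb\equiv b\,a^s\,bc$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $s\ge2$ this is \eqref{R4}. For $s=1$ we use induction on $r$, noting that $aub^2\equiv baub$. The case $r=1$ is then \eqref{R3}. For $r\ge2$, relation \eqref{R5} gives $bauc^rb\equiv abuc^rb$. Since $bc$ commutes with $b$ and $c$, we get
$$b^rau\,c^rb\equiv b^{r-1}au\,bc^rb\equiv (b^{r-1}au\,c^{r-1}b)\,bc\equiv (b^{r-1}au\,bc^{r-1})\,bc\equiv b^{r-1}au\,b^2c^r\equiv b^rau\,bc^r .$$

(b) Here $a$ commutes with $c$, and $ab$ commutes with $a$. Relation \eqref{R3} with $u=1$ gives $bacb\equiv babc$. Hence
$ba^scb\equiv bacb\,a^{s-1}\equiv babc\,a^{s-1}\equiv ba^sbc$.
\end{proof}

The following lemma singles out the situations in which an exchange cannot be shortened.

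\begin{lemma}\label{rigid}
Put $n=N-1$. Let $(k,m)$ be the type of a nonempty word, with $k_0=0$. Suppose that every word of this type begins with $a_n$ and that none begins with $a_na_0$. Then $(k,m)$ is the type of
$$a_n^{k_n}\,a_{n-1}^{k_{n-1}}\cdots a_h^{k_h}\,a_0^{m_0}$$
for some $h$ with $1\le h\le n$ and $k_h,\dots,k_n\ge1$. If $m_0>0$, then $h=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{paths}, a path from $0$ along which every site is empty at some moment extends to a word of type $(k,m)$. Site $0$ is empty at the start, and $k_n\ge1$ since the words of this type begin with $a_n$.

Let $1\le t<n$ with $k_t>0$. Suppose that $k_{t+1}=0$ or that $m_{t+1}>k_{t+1}$. Put $\kappa=0$ if $k_{t+1}=0$, and $\kappa=k_{t+1}+1$ otherwise. Then
$$a_t\cdot a_n^{k_n}\cdots a_{t+2}^{k_{t+2}}\;a_{t+1}^{\kappa}\;a_t^{k_t-1}\;a_{t-1}^{k_{t-1}}\cdots a_1^{k_1}$$
is such a path, and it does not begin with $a_n$. This contradiction shows that $k_t>0$ implies $m_{t+1}=k_{t+1}>0$. So the support of $k$ is an interval $\{h,\dots,n\}$, and $m_t=k_t$ for $h<t\le n$.

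If $m_0=0$, the inequalities $m_t\le m_{t-1}+k_t$ give $m_t=0$ for $t<h$ and $m_h=k_h$. Let now $m_0>0$, and suppose that $k_1=0$ or that $m_1>k_1$. Put $\kappa=0$ if $k_1=0$, and $\kappa=k_1+1$ otherwise. Then
$$a_na_0\cdot a_n^{k_n-1}\,a_{n-1}^{k_{n-1}}\cdots a_2^{k_2}\;a_1^{\kappa}$$
is a path as above which begins with $a_na_0$, again a contradiction. So $h=1$ and $m_1=k_1$.

In both cases $m_t=k_t$ for $1\le t\le n$. The path $a_n^{k_n}\cdots a_h^{k_h}$ extends to a word of type $(k,m)$, and the letters that remain are $a_0^{m_0}$.
\end{proof}

\begin{theorem}\label{presentation}
The algebra $\A_N$ is presented by the generators $a_0,\dots,a_{N-1}$ and the relations \eqref{R1}, \eqref{R2}, \eqref{R3}, \eqref{R4} and \eqref{R5}. Thus the kernel of the action of $\Pl_N$ on $V$ is the ideal given by \eqref{R3}--\eqref{R5}. If \eqref{R1} is counted once for each unordered pair $\{i,j\}$, none of these relations follows from the others.
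\end{theorem}

\begin{proof}
By Lemmas~\ref{independent} and~\ref{valid}, the first claim amounts to this: two words of the same type are congruent. We argue by induction on their length. By Proposition~\ref{connected} we may assume that they differ by one exchange, and by \eqref{R1} that they are $va_{i+1}a_iv'$ and $va_ia_{i+1}v'$. By Lemma~\ref{exchange} and the symmetry $*$, we may assume that $l(v)_{i+1}\ge1$. Then $va_{i+1}a_i$ and $va_ia_{i+1}$ already have the same type, so we may assume that $v'=1$. After a rotation we have $i=n=N-1$. With $b=a_n$ and $c=a_0$, we must prove
$$v\,cb\equiv v\,bc\qquad\text{when } l(v)_0\ge1 .$$

Let $(k,m)$ be the type of $v$. By induction we may replace $v$ by any word of this type. If one of these words has a proper suffix $v''$ with $l(v'')_0\ge1$, then $v''cb\equiv v''bc$ by induction and we are done. Assume that none has.

By \eqref{suffix}, each word of type $(k,m)$ then contains more letters $b$ than letters $c$, while none of its proper suffixes does. So each of them begins with $b$, none begins with $bc$, and $m_n=m_0+1$. Moreover $l(v)_0=1$, so that $k_0=l(v)_0+m_0-m_n=0$. By Lemma~\ref{rigid} we may take
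$$v=b^r\,a_{n-1}^{k_{n-1}}\cdots a_h^{k_h}\,c^{r-1},\qquad r=m_0+1 .$$
There are three cases.
\begin{itemize}
\item If $h=1$, then $v=b^ra_{n-1}^s\,u\,c^{r-1}$ with $s\ge1$ and $u\in U_n$. The claim follows from Lemma~\ref{derived}(a) and $bc^r\equiv c^{r-1}bc$.
\item If $h=n$, then $m_0=0$ and $v=b$. The claim is \eqref{R2}.
\item If $1<h<n$, then $m_0=0$ and $N\ge4$. The letters $a_h,\dots,a_{n-2}$ commute with $b$ and $c$, so the claim follows from Lemma~\ref{derived}(b).
\end{itemize}

We turn to minimality. Each relation equates two words, so it is enough to show that its sides cannot be joined by applying the other relations to factors. For \eqref{R1} and \eqref{R2}, no other relation applies to either side. For \eqref{R3} with $u=1$ and $N\ge4$, the other relations lead from the left side only to $a_ia_{i+1}a_{i-1}a_i$.

Call a word \emph{descending} if each letter $a_t$, apart from the last, is followed by $a_t$ or $a_{t-1}$. The left sides of the remaining relations are the descending words with $N+1$ blocks
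$$a_i^{\alpha}\,a_{i-1}^{\beta}\,u\,a_{i+1}^{\gamma}\,a_i^{\delta},\qquad u\in U_i,$$
in which
$$(\alpha,\delta)=(1,1)\text{ and }\beta=\gamma=1,\quad\text{or}\quad(\alpha,\delta)=(\gamma,1)\text{ and }\beta\ge2,\quad\text{or}\quad(\alpha,\delta)=(1,\beta)\text{ and }\gamma\ge2 .$$
No other side of a relation is descending. If one of these words is a factor of another, they share $i$, $\beta$, $\gamma$ and $u$, and their pairs $(\alpha,\delta)$ are comparable. But two relations share $i,\beta,\gamma,u$ only if $\beta,\gamma\ge2$, and then $(\gamma,1)$ and $(1,\beta)$ are incomparable. So the only relation that applies to such a left side is its own.
\end{proof}

\begin{corollary}
The algebra $\A_N$ is not finitely presented, and the kernel of the action of $\Pl_N$ on $V$ is not finitely generated. If $R$ is a field, the quotient of $\Pl_N$ by any finitely generated ideal contained in this kernel has exponential growth.
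\end{corollary}

\begin{proof}
A finitely generated ideal inside the kernel lies in the ideal given by finitely many of the relations \eqref{R3}--\eqref{R5}. By minimality it is not the whole kernel. Let $M$ bound the lengths of these finitely many relations. Neither they nor \eqref{R1} and \eqref{R2} apply to a descending word whose blocks all have length $M$ or $M+1$. Such words are thus linearly independent in the quotient, and their number grows exponentially with the length.
\end{proof}

\section{The centre}\label{S4}

For $1\le s\le r$, let $z_{r,s}$ be the operator on $V$ which multiplies $v_x$ by $q^r$ if $|x|\ge s$ and kills it otherwise. It commutes with every $a_i$. For a configuration $k$, let $E_{k,r}$ be the operator which multiplies $v_x$ by $q^r$ if $x\ge k$ and kills it otherwise. The $E_{k,r}$ are linearly independent, by the argument of Lemma~\ref{independent}. By \eqref{action}, those for which $(k,r\one)$ is a type form a basis of the part of $\A_N$ of content $r\one$.

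\begin{lemma}\label{expansion}
Let $\sigma(k)$ be the number of nonzero coordinates of $k$. Then
\begin{equation}\label{zrs}
z_{r,s}=\sum_{s\le|k|<s+\sigma(k)}(-1)^{|k|-s}\binom{\sigma(k)-1}{|k|-s}\,E_{k,r}.
\end{equation}
For $r\ge2$ this operator lies in $\A_N$. No nonzero $R$-multiple of $z_{1,1}$ is a combination of words of content $\one$.
\end{lemma}

\begin{proof}
By M\"obius inversion in $\N^N$, the indicator function of $|x|\ge s$ equals $\sum_{k\le x}\lambda_k$, where
$$\lambda_k=\sum_{0\le t\le |k|-s}(-1)^t\binom{\sigma(k)}{t}.$$
Evaluating this alternating sum gives \eqref{zrs}.

Let $k$ occur in \eqref{zrs}. Then $k\ne0$ and $k_i\le|k|-\sigma(k)+1\le s\le r$, so $(k,r\one)$ satisfies \eqref{necessary}. If no index is admissible, then summing the inequalities $k_j+k_{j+1}\ge r+1$ gives
$$N(r+1)\le2|k|\le2(r+N-1),$$
that is, $(N-2)(r-1)\le0$. So for $r\ge2$ every term lies in $\A_N$. For $r=s=1$, the term $k=\one$ has coefficient $\pm1$, and $(\one,\one)$ is not a type.
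\end{proof}

\begin{theorem}\label{centre}
The centre of $\A_N$ has an $R$-basis consisting of $1$ and the elements $z_{r,s}$ with $r\ge2$ and $1\le s\le r$. They multiply by
$$z_{r,s}\,z_{r',s'}=z_{r+r',\,\max(s,s')}.$$
In particular the centre is not a finitely generated algebra.
\end{theorem}

\begin{proof}
These elements are central by Lemma~\ref{expansion}. Their independence and their products are clear from the definition. The algebra $\A_N$ is graded by content, and so is its centre. Let $z$ be central of content $m\ne0$. By \eqref{action} there is a function $f$ with values in $R$ such that $v_xz=f(x)\,q^{m_0}v_{x-dm}$, and $f(0)=0$.

Let $x\ne0$. For large $t$ the pair $(x,t\one)$ is a type, so $z$ commutes with $E_{x,t}$. Among the basis vectors with $|x|$ particles, $E_{x,t}$ kills all but $v_x$. Hence $f(x)=0$ if $dm\ne0$. We may therefore assume that $m=r\one$.

Commutation with $a_i$ gives $f(x)=f(x-e_i+e_{i+1})$ when $x_i>0$, so $f(x)$ depends only on $|x|$. All inputs of words of content $r\one$ are at most $r\one$, so $f(te_0)=f(re_0)$ for $t\ge r$. Thus $z$ is a combination of $z_{r,1},\dots,z_{r,r}$. If $r=1$, it vanishes by Lemma~\ref{expansion}.

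Finally, the product formula shows that $s$ stays bounded in any finitely generated subalgebra of the centre.
\end{proof}

\section{The tower of affine partic algebras}\label{S5}

We insert a new site $N$ between the sites $N-1$ and $0$, so that $\A_{N+1}$ has generators $a_0,\dots,a_N$. The step from $N-1$ to $0$ can then be split in two ways. Define substitutions $I$ and $J$ on words by
$$I(a_{N-1})=a_{N-1}a_N,\qquad J(a_{N-1})=a_Na_{N-1},\qquad I(a_i)=J(a_i)=a_i\quad(0\le i\le N-2).$$
This pair of substitutions was used by Al Harbat \cite{AH} for fully commutative elements of affine type $A$, and embeddings of this kind for affine nil-Temperley-Lieb algebras are given in \cite{BM}. In our setting both substitutions respect the multiplication.

\begin{theorem}\label{tower}
The substitutions $I$ and $J$ induce injective algebra homomorphisms $\A_N\to\A_{N+1}$. The intersection of their images is the subalgebra generated by $a_0,\dots,a_{N-2}$, which is the partic algebra of a segment with $N$ sites.
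\end{theorem}

\begin{proof}
Let $w$ have type $(k,m)$. Both $I(w)$ and $J(w)$ have content $(m_0,\dots,m_{N-1},m_{N-1})$. The input at a site depends only on the order in which particles arrive at it and leave it. At the old sites this order is the same as for $w$. At the new site it is given by $(a_{N-1}a_N)^{m_{N-1}}$ for $I(w)$, and by $(a_Na_{N-1})^{m_{N-1}}$ for $J(w)$. Hence
$$k(I(w))=(k_0,\dots,k_{N-1},0),\qquad k(J(w))=\big(k_0,\dots,k_{N-1},\min(1,m_{N-1})\big).$$
So the type of $w$ determines, and is determined by, the type of $I(w)$, and likewise for $J(w)$. By Lemma~\ref{independent}, both substitutions induce homomorphisms which send distinct basis elements to distinct basis elements. A type occurs in both images exactly when $m_{N-1}=0$, which gives the intersection.
\end{proof}

\end{document}
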